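\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\An}{\mathcal{A}_n}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\curl}{curl}
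\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\sgn}{sgn}

\title[Critical curl-curl problems]{Critical curl-curl problems with superlinear perturbations: compactness and infinitely many solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the time-harmonic Maxwell equation with critical growth
\[
\curl\curl u=\lambda u+\mu|u|^{q-2}u+|u|^4u\ \text{ in }\Om,\qquad \nu\times u=0\ \text{ on }\pa\Om,
\]
where $\Om\subset\R^3$ is bounded, $\lambda\ge0$ and $\mu>0$. We assume that $\Om$ is smooth and $4<q<6$, or that $\Om$ is a convex polyhedron and $3<q<6$. The second case contains the focusing cubic-quintic medium. We show that solutions of bounded energy, of this problem or of its subcritical approximations, cannot concentrate in the interior or on the boundary. It follows that for all $\lambda\ge0$ and $\mu>0$ there are solutions $u_k$ whose energy is comparable to $k$, for every large $k$. No symmetry is assumed. Earlier results for the critical exponent in bounded domains give finitely many solutions for restricted values of $\lambda$. The proof rests on a decay estimate which reflects the absence of monopoles, a Pohozaev identity valid for all weak solutions, and tangential vector fields adapted to the concentration points.
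\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Our subject is the Brezis-Nirenberg type problem
\begin{equation}\tag{$\mathcal P_6$}\label{P6}
\begin{cases}
\curl\curl u=\lambda u+\mu|u|^{q-2}u+|u|^{4}u&\text{in }\Om,\\
\nu\times u=0&\text{on }\pa\Om,
\end{cases}
\end{equation}
for a vector field $u:\Om\to\R^3$. Here $\Om\subset\R^3$ is a bounded domain with outer normal $\nu$, $\lambda\ge0$, $\mu>0$ and $2<q<6$. The problem describes the profile of a time-harmonic electric field in a nonlinear isotropic medium enclosed by a perfect conductor. The parameter $\lambda$ is proportional to the square of the frequency, and $q=4$ gives the focusing cubic-quintic law. The quintic term has critical Sobolev growth.

\subsection{Main results}
For a Lipschitz domain $D\subset\R^3$ and $2\le p\le6$, let
\[
X_p(D):=\{u\in L^p(\R^3;\R^3):\ \curl u\in L^2(\R^3;\R^3),\ u=0\text{ a.e. in }\R^3\setminus D\},
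\]
with the norm $\|u\|_p+\|\curl u\|_2$. The curl is taken in the sense of distributions in $\R^3$, which encodes the boundary condition. A partition of unity, inward translations and mollification show that every compactly supported element of $X_p(D)$ is a limit of fields in $C_c^\infty(D;\R^3)$. Thus $X_p:=X_p(\Om)$ is the usual space $W_0^p(\curl;\Om)$.

Put $p_0:=\max\{5,q\}$. For $p\in[p_0,6]$ and $\xi\in\R^3$, set
\[
F_p(\xi):=\frac\lambda2|\xi|^2+\frac\mu q|\xi|^q+\frac1p|\xi|^p,\qquad f_p:=\nabla F_p,\qquad
I_p(u):=\frac12\|\curl u\|_2^2-\int F_p(u).
\]
We call $u\in X_p$ a weak solution of
\begin{equation}\tag{$\mathcal P_p$}\label{Pp}
\curl\curl u=\lambda u+\mu|u|^{q-2}u+|u|^{p-2}u\ \text{ in }\Om,\qquad\nu\times u=0\ \text{ on }\pa\Om,
\end{equation}
if $\int\curl u\cdot\curl w=\int f_p(u)\cdot w$ for every $w\in X_p$. Throughout the paper we assume that
\begin{equation}\tag{$A_q$}\label{Aq}
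\begin{cases}
\Om\text{ is a smooth bounded domain and }4<q<6,\quad\text{or}\\
\Om\text{ is a bounded convex polyhedron and }3<q<6.
\end{cases}
\end{equation}
Our first result excludes concentration at every energy level.

\begin{theorem}[Compactness]\label{thmA}
Let $\lambda\ge0$, $\mu>0$, and assume \eqref{Aq}. Let $p_n\in[p_0,6]$ tend to $6$, and let $u_n\in X_{p_n}$ be weak solutions of $(\mathcal P_{p_n})$ with $\sup_n\|\curl u_n\|_2<\infty$. Then there is a weak solution $u\in X_6$ of \eqref{P6} such that, along a subsequence,
\[
\|\curl(u_n-u)\|_2+\|u_n-u\|_{p_n}\longrightarrow0 .
\]
In particular, bounded sets of solutions of \eqref{P6} are relatively compact in $X_6$.
\end{theorem}

\begin{remark}
The smooth domain may have any topology and any curvature, and $\lambda$ may be a Maxwell eigenvalue. The bound $q>3$ comes from the interaction of a bubble with the rest of the solution. The bound $q>4$ comes from the curvature of $\pa\Om$. We do not prove that either bound is optimal.
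\end{remark}

Theorem \ref{thmA} allows us to pass to the limit in the minimax solutions of the subcritical problems. This gives the following multiplicity result.

\begin{theorem}\label{thmB}
Let $\lambda\ge0$, $\mu>0$, and assume \eqref{Aq}. There exist $c,C>0$ and $k_0\in\mathbb N$ such that, for every $k\ge k_0$, problem \eqref{P6} has a weak solution $u_k$ with
\[
ck\le I_6(u_k)\le Ck .
\]
In particular, \eqref{P6} has infinitely many solutions.
\end{theorem}

\begin{remark}
(a) Multiplying $u$ by a constant, we see that
\[
\curl\curl u=\lambda u+\chi_3|u|^2u+\chi_5|u|^4u\ \text{ in }\Om,\qquad \nu\times u=0\ \text{ on }\pa\Om,
\]
has infinitely many solutions in every convex polyhedron, for all $\lambda\ge0$ and $\chi_3,\chi_5>0$.

(b) Our results do not cover $\mu=0$, nor $q=4$ in a curved domain. We leave these cases open.
\end{remark}

\subsection{Literature review}
The scalar Dirichlet problem $-\Delta u=\lambda u+|u|^{2^*-2}u$ in a bounded domain of $\R^N$ goes back to Brezis and Nirenberg \cite{BN}. For $N\ge7$ and $\lambda>0$, Devillanova and Solimini \cite{DS} proved that solutions of bounded energy of its subcritical approximations are compact, and deduced that it has infinitely many solutions. They apply a local Pohozaev identity around the bubble of largest scale $\delta$, on a ball of radius about $\delta^{1/2}$ whose boundary lies in a \emph{safe region} free of concentration points. We use this scheme. Compactness theorems of this type are also known for the $p$-Laplacian \cite{CPY}, the spectral fractional Laplacian \cite{YYY} and polyharmonic operators \cite{CP}.

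For the curl-curl operator in bounded domains and with subcritical growth, ground states and infinitely many solutions were obtained by Bartsch and Mederski \cite{BM1,BM2}. See also the recent papers of Mandel \cite{Man} and Bieganowski \cite{Bi}. For critical growth, the closest results concern $\mu=0$.
\begin{enumerate}[(1)]
\item Mederski \cite{Me} treated rotationally symmetric domains. For $\lambda$ in certain intervals below the eigenvalues, he found a symmetric ground state and finitely many symmetric solutions.
\item Mederski and Szulkin \cite{MS} removed the symmetry. In convex or $C^{1,1}$ domains they found a ground state and finitely many pairs of solutions when $\lambda$ lies in a left neighbourhood of an eigenvalue. They also found a ground state of $\curl\curl u=|u|^4u$ in $\R^3$.
\item Gaczkowski, Mederski and Schino \cite{GMS} used symmetries to obtain infinitely many solutions of the latter equation in $\R^3$.
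\item Liu, Wang, Wang and Yang \cite{LWWY} showed that the relevant Sobolev-curl constant of a bounded domain depends on the domain, unlike the scalar Sobolev constant.
\end{enumerate}
Both \cite{Me} and \cite{MS} mention cubic-quintic media as a physically relevant case that they do not treat. We know of no earlier result for the critical curl-curl equation in a bounded domain that gives compactness at arbitrary energy, or infinitely many solutions without symmetry.

\subsection{Difficulties and Strategies}
Several parts of the scalar argument are unavailable for \eqref{P6}.
\begin{enumerate}[(1)]
\item The estimates of \cite{DS} use the maximum principle and linear $L^t$ theory. Here there is no maximum principle, and the gradient part of $u$ is governed by the quasilinear equation $\dv f_p(u)=0$. We prove instead a weighted energy estimate by a blow-up argument (Proposition \ref{neck}). Where the energy is small, the system splits in the limit into a harmonic magnetic field and a $6$-harmonic electric field.

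\item Neither limit field has flux through a small sphere around a concentration point. This is why the energy in the safe region is $O(\delta^{3/2-\eps})$ for every $\eps>0$. The corresponding bound for scalar equations in dimension three is $O(\delta^{1/2})$, which would require $q>5$.

\item A weak solution need not, a priori, have a weak gradient, so the usual Pohozaev multiplier cannot be used as a test function. We derive the identity from the convexity of $F_p$, with no regularity assumption (Proposition \ref{poh}).

\item Bubbles may sit on $\pa\Om$, and the boundary term of the Pohozaev identity has no sign. We must therefore use vector fields tangent to $\pa\Om$. If the boundary is curved, these are not dilations, and each bubble produces an error. We construct tangential fields that agree to first order with a dilation, up to a rigid motion, at all the relevant concentration points at once (Lemma \ref{field}). The total error is then $O(\delta)$.

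\item The perturbation contributes at least $c\,\delta^{3-q/2}$ to the identity. Concentration would thus imply
\[
\delta^{3-q/2}\le C_\eps\begin{cases}\delta^{3/2-\eps}&\text{in a convex polyhedron},\\ \delta^{1-\eps}&\text{in a smooth domain},\end{cases}
\]
which contradicts \eqref{Aq}. A superlinear perturbation is used in the same way, to absorb a bulk term in a local Pohozaev identity, by Bhakta, Biswas and Das \cite{BBD} for the operator $-\Delta+(-\Delta)^s$.
\end{enumerate}

\subsection{Outline and Notation}
Section \ref{sec2} contains the decompositions of vector fields that we need and the Pohozaev identity. Theorem \ref{thmA} is proved in Section \ref{sec3} and Theorem \ref{thmB} in Section \ref{sec4}. Appendix \ref{app} contains a Liouville theorem and the construction of the tangential fields. We use these conventions.
\begin{enumerate}[(i)]
\item $B_r(x)$ is the open ball in $\R^3$, and $B_r=B_r(0)$.
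\item Fields are extended by zero. Integrals without a domain, and the norms $\|\cdot\|_t$, are taken over $\R^3$.
\item For matrices, $M:N=\tr(M^TN)$, $\sym M=\frac12(M+M^T)$ and $(a\otimes b)\xi=(b\cdot\xi)a$.
\item $c$ and $C$ are positive constants independent of $n$. Subsequences are not relabelled.
\end{enumerate}

\section{Preliminary}\label{sec2}

\subsection{Helmholtz decomposition}
Let $\NN_p:=\{h\in X_p:\curl h=0\}$, a closed subspace of $L^p$. Let $P$ be the orthogonal projection of $L^2(\Om;\R^3)$ onto $\NN_2^\perp$, and put $V:=X_2\cap\NN_2^\perp$. Fields in $V$ are divergence free in $\Om$. As $\Om$ is smooth or convex, they satisfy $\|v\|_{H^1(\Om)}\le C(\|v\|_2+\|\curl v\|_2)$ by \cite[Theorems 2.12 and 2.17]{ABDG}. Since $V\cap\NN_2=\{0\}$, Rellich's theorem then gives
\begin{equation}\label{gaffney}
\|v\|_6+\|v\|_{H^1(\Om)}\le C\|v\|\quad\text{for }v\in V,\qquad\text{where }\|v\|:=\|\curl v\|_2 .
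\end{equation}
So $V$ is a Hilbert space, compactly embedded in $L^t$ for $t<6$, and $X_p=V\oplus\NN_p$.

The function $F_p$ is convex and of class $C^2$, with
\begin{equation}\label{mono}
(f_p(\xi)-f_p(\eta))\cdot(\xi-\eta)\ge2^{-4}|\xi-\eta|^p,\qquad |D^2F_p(\xi)|\le C(1+|\xi|^{p-2}).
\end{equation}
A weak solution $u$ of \eqref{Pp} satisfies $\int f_p(u)\cdot h=0$ for $h\in\NN_p$. By convexity,
\begin{equation}\label{minimal}
\int F_p(u)\le\int F_p(u+h)\qquad\text{for all }h\in\NN_p .
\end{equation}

\subsection{Rescaled domains and local potentials}
By a \emph{cone} we mean $\R^3$, or a nonempty intersection of finitely many open half-spaces whose boundary planes have a common point, called a vertex. We write $D_n\to D$ if every compact subset of $D$ lies in $D_n$ for large $n$, and every compact subset of $\R^3\setminus\ov D$ is disjoint from $D_n$ for large $n$.

\begin{lemma}\label{domains}
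Let $x_n\in\ov\Om$ and $r_n\to0^+$. Along a subsequence, $(\Om-x_n)/r_n$ converges to a cone, and there are $y_n\in\ov\Om$ with $|y_n-x_n|\le Cr_n$ for which one of the following holds.
\begin{enumerate}[\rm(a)]
\item There is a cone $K$ with vertex $0$ such that, for every $L>0$ and all large $n$, the sets $\Om$ and $y_n+K$ coincide in $B_{Lr_n}(y_n)$.
\item $\Om$ is smooth and $y_n\in\pa\Om$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Om$ be smooth. If $\dist(x_n,\pa\Om)/r_n\to\infty$ along a subsequence, take $y_n=x_n$ and $K=\R^3$. Otherwise let $y_n$ be a nearest boundary point. The limit is then a half-space.

Let $\Om=\bigcap_i\{\ell_i>0\}$ with finitely many affine functions $\ell_i$. We may assume that $x_n$ converges and that each $\ell_i(x_n)/r_n$ is bounded or tends to infinity. Let $S$ be the set of indices of the first kind. The planes $\{\ell_i=0\}$, $i\in S$, all contain $\lim x_n$. Let $y_n$ be the orthogonal projection of $x_n$ onto their intersection, and let $K=\bigcap_{i\in S}\{x:\nabla\ell_i\cdot x>0\}$. Then $|y_n-x_n|\le C\sum_{i\in S}\ell_i(x_n)\le Cr_n$ and (a) holds. Along a subsequence, the rescaled domains converge to a translate of $K$.
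\end{proof}

Let $\DD$ consist of the sets $(\Om-x)/r$ with $x\in\R^3$, $0<r\le1$, and of all translates of the limit cones in Lemma \ref{domains}. Up to rigid motions there are finitely many such cones. Hence the members of $\DD$ are Lipschitz domains with uniform constants.

The next lemma is a local form of the decomposition of Birman and Solomyak \cite{BS}.

\begin{lemma}\label{potentials}
{\rm(i)} Let $A$ be a ball or a spherical shell, and let $G\subset A$ be empty or a connected Lipschitz domain. Suppose that $u\in L^4(A;\R^3)$, $\curl u\in L^2(A;\R^3)$ and $u=0$ in $G$. Then $u=a+\nabla\phi$, where $a$ and $\phi$ vanish in $G$ and
\[
\|a\|_{H^1(A)}\le C\|\curl u\|_{L^2(A)},\qquad
\|\phi\|_{W^{1,4}(A)}\le C\big(\|u\|_{L^4(A)}+\|\curl u\|_{L^2(A)}\big).
\]
The constant depends only on $A$ and on the Poincar\'e and $H^2$-extension constants of $G$.

{\rm(ii)} There are $\Lambda>1$ and $r_0,C>0$, depending only on $\Om$, with the following property. Let $D\in\DD$, $x\in\R^3$, $r\le r_0$, $B=B_r(x)$ and $B'=B_{\Lambda r}(x)$. Suppose that $u\in L^4(B';\R^3)$ vanishes outside $D$ and $\curl u\in L^2(B';\R^3)$. Then $u=a+\nabla\phi$ in $B$, where $a$ and $\phi$ vanish in $B\setminus D$ and
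\begin{gather*}
\|a\|_{L^6(B)}+\|\nabla a\|_{L^2(B)}\le C\|\curl u\|_{L^2(B')},\\
\|\phi\|_{W^{1,4}(B)}\le C(r)\big(\|u\|_{L^4(B')}+\|\curl u\|_{L^2(B')}\big).
\end{gather*}
\end{lemma}
\begin{proof}
(i) Let $\phi_0\in H^1(A)$ minimize $\|u-\nabla\phi_0\|_{L^2(A)}$ and put $a_0=u-\nabla\phi_0$. Then $\dv a_0=0$ and $a_0$ has zero normal trace. Since $A$ is smooth and simply connected, Friedrichs' inequality \cite[Theorem 2.9 and Corollary 3.16]{ABDG} gives $\|a_0\|_{H^1(A)}\le C\|\curl u\|_{L^2(A)}$.

If $G$ is empty, take $a=a_0$ and $\phi=\phi_0$ with mean zero. Otherwise normalize $\phi_0$ to have mean zero on $G$. As $\nabla\phi_0=-a_0$ in $G$, the restriction $\phi_0|_G$ has an extension $\phi_1$ with $\|\phi_1\|_{H^2(A)}\le C\|a_0\|_{H^1(A)}$. Take $a=a_0+\nabla\phi_1$ and $\phi=\phi_0-\phi_1$. In both cases $\nabla\phi=u-a\in L^4$, so $\phi$ is continuous. It vanishes somewhere, and its bound follows from Morrey's inequality.

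(ii) If $B\subset D$, use (i) with $G=\emptyset$. If $B\cap D=\emptyset$, there is nothing to prove. Otherwise take coordinates centred at a point of $B\cap\pa D$ in which $D$ is locally $\{z_3>\gamma(z')\}$, where $\gamma$ is $L$-Lipschitz and $L=L(\Om)$. Put
\[
A=B_{(2L+4)r},\qquad G=\{|z'|<2r,\ -(2L+2)r<z_3<\gamma(z')\}.
\]
Then $B\setminus\ov D\subset G\subset A$. The Poincar\'e constant and the Stein extension constant \cite[Chapter VI]{Ste} of $G/r$ are bounded in terms of $L$. Apply (i) after scaling, with $\Lambda=2L+5$.
\end{proof}

\subsection{Pohozaev identity for weak solutions}
For $u\in X_p$ and $b=\curl u$, define the stress tensor
\[
T:=\Big(\frac12|b|^2+F_p(u)\Big)\Id-b\otimes b-f_p(u)\otimes u .
\]
It is symmetric because $f_p(u)$ is parallel to $u$. Since $\lambda\ge0$ and $p\le6$,
\begin{equation}\label{trace}
|T|\le C\big(|b|^2+f_p(u)\cdot u\big),\qquad
\tr T\ge\frac12\big(|b|^2-f_p(u)\cdot u\big)+\mu\Big(\frac3q-\frac12\Big)|u|^q .
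\end{equation}

\begin{proposition}\label{poh}
Let $p\in[p_0,6]$ and let $u\in X_p$ be a weak solution of \eqref{Pp}. If the flow $\Phi_t$ of $Y\in C_c^\infty(\R^3;\R^3)$ maps $\Om$ onto itself, then $\int T:DY=0$.
\end{proposition}
\begin{proof}
We omit the index of $F_p$, $f_p$ and $I_p$. Put $A_t=D\Phi_t\circ\Phi_{-t}=\Id+tDY+O(t^2)$. The pull-back $\Phi_t^*v=(A_t^Tv)\circ\Phi_t$ satisfies
\[
\curl\Phi_t^*v=\big((\det A_t)A_t^{-1}\curl v\big)\circ\Phi_t .
\]
Hence $\Phi_t^*$ is a strongly continuous group on $X_p$ which preserves $\NN_p$. By a change of variables and \eqref{mono},
\begin{equation}\label{expand}
\int F(\Phi_t^*v)=\int\frac{F(A_t^Tv)}{\det A_t}=\int F(v)+tQ(v)+O(t^2),
\end{equation}
uniformly for $v$ in bounded subsets of $L^p(\Om;\R^3)$. Here $Q(v)=\int(f(v)\otimes v-F(v)\Id):DY$ is continuous on $L^p(\Om;\R^3)$. For $u_t:=\Phi_t^*u$ we also have $\|\curl u_t\|_2^2=\int(\det A_t)|A_t^{-1}b|^2$. Therefore
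\[
I(u_t)=I(u)+t\int T:DY+O(t^2).
\]
It suffices to prove that $I(u_t)\ge I(u)-o(|t|)$ as $t\to0$.

\step{Step-1:} Let $w_t=P(u_t-u)\in V$. Then $\|w_t\|=\|\curl(u_t-u)\|_2\to0$. For $v\in C_c^\infty(\Om;\R^3)$, Cartan's formula gives
\[
\Phi_t^*v-v=\int_0^t\Phi_s^*(\curl v\times Y)\,ds+\nabla\int_0^t(v\cdot Y)\circ\Phi_s\,ds .
\]
The last term is annihilated by $P$. Thus $\|P(\Phi_t^*v-v)\|_2\le C|t|\,\|\curl v\|_2$ for $|t|\le1$. By density, $\|w_t\|_2\le C|t|$.

\step{Step-2:} Since $u_t-(u+w_t)\in\NN_p$, we have $\Phi_{-t}^*(u+w_t)\in u+\NN_p$. So \eqref{minimal} gives
\[
\int F(\Phi_{-t}^*u_t)=\int F(u)\le\int F\big(\Phi_{-t}^*(u+w_t)\big).
\]
Expand both ends by \eqref{expand}. As $u_t$ and $u+w_t$ both tend to $u$ in $L^p$, we get $\int F(u_t)\le\int F(u+w_t)+o(|t|)$. The two fields have the same curl, so
\[
I(u_t)\ge I(u+w_t)-o(|t|).
\]

\step{Step-3:} Since $I'(u)=0$, Taylor's formula, \eqref{gaffney} and \eqref{mono} yield
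\[
I(u+w_t)-I(u)\ge\frac12\|w_t\|^2-C\int(1+|u|^{p-2})|w_t|^2-C\|w_t\|^p .
\]
Because $p\le6$, we have $|u|^{p-2}\in L^{3/2}$. As in \cite{BK}, write this function as a bounded function plus one of small $L^{3/2}$ norm. By H\"older's inequality and \eqref{gaffney}, for small $t$ the right-hand side is at least $\frac14\|w_t\|^2-C\|w_t\|_2^2$. This is at least $-Ct^2$ by Step-1. Together with Step-2, this proves the claim.
\end{proof}

\section{Compactness}\label{sec3}
In this section $u_n$ and $p_n$ are as in Theorem \ref{thmA}. We put
\[
b_n:=\curl u_n,\qquad e_n:=|b_n|^2+f_{p_n}(u_n)\cdot u_n .
\]
Testing the equation with $u_n$ gives $\int e_n=2\|b_n\|_2^2\le E$ for some constant $E$.

\subsection{Bubble decomposition}
We shall rescale the solutions both near bubbles and in regions of small energy. One definition covers the two situations.

\begin{definition}\label{adm}
Let $O\subset\R^3$ be open and let $D_n\to D$, with $D_n,D\in\DD$. Let $p_n\in[p_0,6]$ tend to $6$. Let $\kappa_n\in(0,1]$, $\lambda_n\in[0,\lambda]$ and $\mu_n\in[0,\mu]$ be convergent, and put
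\[
\kappa=\lim\kappa_n,\qquad g_n(\xi)=\lambda_n\xi+\mu_n|\xi|^{q-2}\xi+|\xi|^{p_n-2}\xi,\qquad g=\lim g_n .
\]
For $U_n\in X_{p_n}(D_n)$, write
\[
H_n=\kappa_n^{-1}\curl U_n,\qquad J_n=g_n(U_n),\qquad\hat e_n=|H_n|^2+J_n\cdot U_n .
\]
The sequence $U_n$ is \emph{admissible in $O$} if $\hat e_n$ is bounded in $L^1_\loc(O)$ and
\begin{equation}\label{system}
\int H_n\cdot\curl w=\kappa_n\int J_n\cdot w\qquad\text{for all compactly supported }w\in X_{p_n}(D_n).
\end{equation}
\end{definition}

The sequence $u_n$ itself is admissible in $\R^3$, with $D_n=\Om$, $\kappa_n=1$ and $g=f_6$. Next let $x_n\in\ov\Om$, $r_n\to0^+$ and $\eps_n\in(0,1]$ be such that $M_n:=\eps_nr_n^{-3}\to\infty$. The \emph{rescaling with parameters $(x_n,r_n,\eps_n)$} is
\[
U_n(x)=M_n^{-1/p_n}u_n(x_n+r_nx),\qquad H_n(x)=M_n^{-1/2}b_n(x_n+r_nx),\qquad D_n=(\Om-x_n)/r_n .
\]
It satisfies $\curl U_n=\kappa_nH_n$ and \eqref{system}, with $\lambda_n=\lambda M_n^{2/p_n-1}\to0$, $\mu_n=\mu M_n^{q/p_n-1}\to0$ and
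\begin{equation}\label{scaling}
\kappa_n=r_n^{\frac3{p_n}-\frac12}\eps_n^{\frac12-\frac1{p_n}}\le\eps_n^{3/10},\qquad
\int_S\hat e_n=\frac1{\eps_n}\int_{x_n+r_nS}e_n\quad\text{for measurable }S .
\end{equation}
In particular, $g(\xi)=|\xi|^4\xi$.

The following is a concentration-compactness statement in the sense of Lions \cite{Li}. For a fixed domain and exponent, compare \cite[Section 3]{MS}.

\begin{proposition}\label{cc}
There is $m_0>0$, depending only on $\Om,\lambda,\mu,q$, with the following property. Every sequence that is admissible in $O$ has a subsequence along which
\[
U_n\wto U\ \text{ in }L^4_\loc(O),\qquad H_n\wto H\ \text{ in }L^2_\loc(O),\qquad J_n\wto g(U)\ \text{ in }L^{6/5}_\loc(O).
\]
The limits vanish outside $D$, $U\in L^6_\loc(O)$, and
\begin{equation}\label{limit}
\curl U=\kappa H\ \text{ in }O,\qquad\curl H=\kappa g(U)\ \text{ and }\ \dv g(U)=0\ \text{ in }D\cap O .
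\end{equation}
Moreover, with $\hat e:=|H|^2+g(U)\cdot U$, we have in the sense of measures on $O$
\[
|H_n-H|^2dx\wto\tau,\qquad\hat e_n\,dx\wto\sigma=\hat e\,dx+2\tau .
\]
The measure $\tau$ is purely atomic, every atom of $\sigma$ has mass at least $m_0$, and $\tau=0$ if $\kappa=0$.
\end{proposition}
\begin{proof}
We have $|U_n|^{p_n}\le\hat e_n$ and $|J_n|^{6/5}\le C(1+\hat e_n)$. Hence, along a subsequence, $U_n$, $H_n$, $J_n$ have weak limits $U$, $H$, $J$, and the two sequences of measures have limits $\tau$ and $\sigma$. The local $L^t$ norms of $U$ stay bounded as $t\uparrow6$, so $U\in L^6_\loc(O)$. The limits vanish outside $D$, and \eqref{limit} holds with $J$ in place of $g(U)$. For the last equation in \eqref{limit}, test \eqref{system} with gradients and use $\kappa_n>0$.

\step{Step-1:} Let $r\le r_0$ and $\ov{B_{\Lambda r}(x)}\subset O$. By Lemma \ref{potentials}(ii), $U_n=\kappa_na_n+\nabla\phi_n$ in $B=B_r(x)$, where $\curl a_n=H_n$ and
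\[
\|a_n\|_{L^6(B)}+\|\nabla a_n\|_{L^2(B)}\le C\|H_n\|_{L^2(B_{\Lambda r}(x))}.
\]
Along a subsequence, $a_n\to a$ weakly in $H^1(B)$ and strongly in $L^2(B)$, and $\phi_n\to\phi$ uniformly. For $\zeta\in C_c^\infty(B)$, test \eqref{system} with $\zeta a_n$ and with $\nabla(\zeta\phi_n)$. This gives
\begin{align*}
\int\zeta|H_n|^2&=\kappa_n\int\zeta J_n\cdot a_n-\int H_n\cdot(\nabla\zeta\times a_n),\\
\int\zeta J_n\cdot U_n&=\kappa_n\int\zeta J_n\cdot a_n-\int\phi_nJ_n\cdot\nabla\zeta .
\end{align*}
The limits $a$ and $\phi$ vanish outside $D$, and $\nabla\phi=U-\kappa a\in L^6(B)$. So $\zeta a\in H_0^1(D\cap B)$ and $\zeta\phi\in W_0^{1,6}(D\cap B)$, and the limit equations give the same two identities without the index $n$. The terms containing $\nabla\zeta$ converge. Subtracting, we obtain
\begin{equation}\label{defect}
\int\zeta\,d\tau=\lim_n\int\zeta\,(J_n\cdot U_n-J\cdot U)=\lim_n\kappa\int\zeta J_n\cdot(a_n-a).
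\end{equation}
Thus $\sigma=(|H|^2+J\cdot U)\,dx+2\tau$.

\step{Step-2:} Put $\sigma'=\sigma+dx$. By H\"older's inequality in \eqref{defect},
\begin{equation}\label{reverse}
\tau(B_{r/2}(x))\le C\kappa\,\sigma'\big(\ov{B_{\Lambda r}(x)}\big)^{\frac56+\frac12}.
\end{equation}
Let $S\subset O$ be a compact set containing no atom of $\sigma$. Cover it by balls $B_{r/2}(x_i)$ with $r/2$-separated centres in $S$. The enlarged balls have bounded overlap, so
\[
\tau(S)\le C(S)\sup_{x\in S}\sigma'\big(\ov{B_{\Lambda r}(x)}\big)^{1/3}\longrightarrow0\qquad\text{as }r\to0 .
\]
Hence $\tau$ is purely atomic. If $m=\sigma(\{x\})=2\tau(\{x\})>0$, then \eqref{reverse} gives $m\le C\kappa m^{4/3}$. So $\kappa>0$ and $m\ge m_0:=C^{-3}$.

\step{Step-3:} It remains to identify $J$, which we do by Minty's argument. For $\xi\in\R^3$ we have $(J_n-g_n(\xi))\cdot(U_n-\xi)\ge0$. By \eqref{defect}, the measure $(J-g(\xi))\cdot(U-\xi)\,dx+\tau$ is nonnegative. Since $\tau$ is singular, for a.e.\ $x$ we have $(J(x)-g(\xi))\cdot(U(x)-\xi)\ge0$ for all rational $\xi$, hence for all $\xi$. Taking $\xi=U(x)\pm t\eta$ and letting $t\to0^+$ gives $J(x)=g(U(x))$.
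\end{proof}

Let $x_n\in\ov\Om$ and $r_n\to0^+$. The rescaling with parameters $(x_n,r_n,1)$ has total energy at most $E$, so a subsequence is admissible in $\R^3$. We call $(x_n,r_n)$ a \emph{bubble} if this rescaling converges as in Proposition \ref{cc} and $\hat e\not\equiv0$.

\begin{lemma}\label{gap}
For every bubble, $U\not\equiv0$ and $\int\hat e\ge m_0$.
\end{lemma}
\begin{proof}
The limit domain $D$ is a cone, $\int\hat e\le E$, and $\dv H=0$ in $\R^3$ because each $H_n$ is a curl. If $\kappa=0$, Lemma \ref{liouville} with $Z=\emptyset$ gives $\hat e\equiv0$. Hence $\kappa>0$, and then $U\not\equiv0$ by \eqref{limit}.

Let $y$ be a vertex of $D$, or any point if $D=\R^3$. The fields $j^{1/2}U(y+jx)$, $j\in\mathbb N$, form an admissible sequence in $\R^3$, with the fixed domain $D-y$, exponent $6$ and constant $\kappa$. Their energy densities converge to a point mass of size $\int\hat e$. Proposition \ref{cc} gives $\int\hat e\ge m_0$.
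\end{proof}

We now extract all the bubbles, in the manner of Struwe \cite{St}.

\begin{proposition}\label{bubbles}
Along a subsequence, one of the following holds.
\begin{enumerate}[\rm(I)]
\item The measures $e_n\,dx$ converge to a measure without atoms.
\item There are $k\ge1$, sets $Z_n=\{x_n^1,\dots,x_n^k\}\subset\ov\Om$, numbers $\delta_n\to0^+$ and $L_0>0$ such that
\begin{equation}\label{lower}
\int_{B_{L_0\delta_n}(x_n^1)}|u_n|^q\ge c\,\delta_n^{3-q/2}.
\end{equation}
Moreover, with $\rho_n(x):=\delta_n+\dist(x,Z_n)$, the following holds along any subsequence:
\begin{equation}\label{small}
y_n\in\ov\Om,\quad s_n=\rho_n(y_n)\to0,\quad\frac{s_n}{\delta_n}\to\infty
\quad\Longrightarrow\quad\int_{B_{s_n/2}(y_n)}e_n\to0 .
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{Step-1:} Call two bubbles $(x_n,r_n)$ and $(x_n',r_n')$ distinct if
\[
\frac{r_n}{r_n'}+\frac{r_n'}{r_n}+\frac{|x_n-x_n'|}{r_n+r_n'}\to\infty .
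\]
Suppose that a subsequence has $k$ pairwise distinct bubbles $(x_n^i,r_n^i)$, with densities $\hat e^i$. We may assume that all $r_n^j/r_n^i$ and $(x_n^j-x_n^i)/r_n^i$ have finite or infinite limits. Let $S_i$ be a compact set avoiding the finite limits of $(x_n^j-x_n^i)/r_n^i$, $j\neq i$. For large $n$ the sets $x_n^i+r_n^iS_i$ are pairwise disjoint. Indeed, if $r_n^j/r_n^i$ is bounded, then in the $i$-th coordinates the $j$-th set escapes to infinity or shrinks to a point outside $S_i$. Letting the $S_i$ increase, we get $km_0\le\sum_i\int\hat e^i\le E$. We pass to a subsequence for which $k\ge0$ is as large as possible.

\step{Step-2:} Consider the rescaling with parameters $(y_n,s_n,1)$, or $u_n$ itself, in which case $y_n=0$ and $s_n=1$. Suppose that it converges as in Proposition \ref{cc} and that $\sigma$ has an atom $y$. We claim that, along a subsequence, there is a bubble $(x_n,r_n)$ with $(x_n-y_n)/s_n\to y$.

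Let $B$ be a closed ball centred at $y$ which contains no other atom. The function $t\mapsto\max_{\xi\in B}\int_{B_t(\xi)}\hat e_n$ is continuous and vanishes at $0$. For fixed $t>0$ its lower limit in $n$ is at least $m_0$. So there are $t_n\to0^+$ and $\xi_n\in B$ with
\[
\int_{B_{t_n}(\xi_n)}\hat e_n=\max_{\xi\in B}\int_{B_{t_n}(\xi)}\hat e_n=\frac{m_0}2 .
\]
Every limit point of $\xi_n$ is an atom, so $\xi_n\to y$. Choose $\xi_n'\in B_{t_n}(\xi_n)\cap D_n$, and put $x_n=y_n+s_n\xi_n'$ and $r_n=s_nt_n$. In the rescaling with parameters $(x_n,r_n,1)$, each fixed unit ball has energy at most $m_0/2$ for large $n$, while $B_2$ has energy at least $m_0/2$. The limit measure is therefore nonzero and has no atoms. This proves the claim.

\step{Step-3:} If $k=0$, Step-2 shows that (I) holds. Let $k\ge1$. We may assume that $\delta_n:=\max_ir_n^i=r_n^1$. By Lemma \ref{gap}, the rescaling $U_n$ at the first bubble has a nonzero weak limit in some ball $B_{L_0}$. Since $p_n\le6$,
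\[
\int_{B_{L_0\delta_n}(x_n^1)}|u_n|^q=\delta_n^{3-3q/p_n}\int_{B_{L_0}}|U_n|^q\ge c\,\delta_n^{3-q/2}.
\]
Finally, let $y_n,s_n$ be as in \eqref{small}, and take any subsequence along which the rescaling with parameters $(y_n,s_n,1)$ converges. As $s_n/\delta_n\to\infty$ and $k$ is maximal, $(y_n,s_n)$ is not a bubble. So $\hat e\equiv0$. If $y$ is an atom, the bubble $(x_n,r_n)$ from Step-2 cannot be distinct from all the $k$ bubbles. Hence $\dist(x_n,Z_n)\le C\delta_n$ along a subsequence, which forces $|y|\ge1$. Thus $\sigma(\ov{B_{1/2}})=0$, and \eqref{small} follows.
\end{proof}

\subsection{Decay estimates away from the bubbles}
In this subsection and the next, we assume alternative (II). The following is the main estimate. We prove it by rescaling at a point where a weighted norm is attained, a device familiar from \cite{Si}.

\begin{proposition}\label{neck}
For every $\alpha\in(0,3)$ there is $C>0$ such that, for all $n$ and all $t>0$,
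\[
\int_{\{t\le\rho_n\le8t\}}e_n\le C\,\omega_n(t),\qquad\text{where }\ \omega_n(t):=\Big(\frac{\delta_n}t\Big)^\alpha+t^\alpha .
\]
\end{proposition}
\begin{proof}
Let
\[
\Gamma_n:=\max_{x\in\ov\Om}\frac1{\omega_n(\rho_n(x))}\int_{B_{\rho_n(x)/2}(x)}e_n .
\]
The set $\ov\Om\cap\{t\le\rho_n\le8t\}$ lies in $k$ balls of radius $8t$. It is therefore covered by at most $Ck$ balls of radius $t/2$ centred in it. Consequently,
\begin{equation}\label{cover}
\int_{\{t\le\rho_n\le8t\}}e_n\le C\,\Gamma_n\,\omega_n(t),
\end{equation}
and it suffices to bound $\Gamma_n$.

Suppose that $\Gamma_n\to\infty$ along a subsequence. Let the maximum be attained at $y_n$, and put
\[
s_n=\rho_n(y_n),\qquad\eps_n=\int_{B_{s_n/2}(y_n)}e_n=\Gamma_n\,\omega_n(s_n).
\]
Since $\eps_n\le E$, we have $\omega_n(s_n)\to0$. This means that $s_n\to0$ and $s_n/\delta_n\to\infty$. By \eqref{small}, $\eps_n\to0$. Also $\eps_ns_n^{-3}\ge\Gamma_ns_n^{\alpha-3}\to\infty$. We may thus rescale with parameters $(y_n,s_n,\eps_n)$. By \eqref{scaling}, $\kappa_n\to0$ and $\int_{B_{1/2}}\hat e_n=1$.

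Along a subsequence, $D_n$ converges to a cone $D$, and each $(x_n^j-y_n)/s_n$ converges or tends to infinity. Let $Z\subset\ov D$ be the set of the finite limits. Then $\dist(0,Z)=1$, and $\hat\rho_n(x):=\rho_n(y_n+s_nx)/s_n$ converges to $\dist(x,Z)$ locally uniformly. By \eqref{cover},
\begin{equation}\label{growth}
\int_{\{t\le\hat\rho_n\le8t\}}\hat e_n\le C\,\frac{\omega_n(s_nt)}{\omega_n(s_n)}\le C\max\{t^{-\alpha},t^\alpha\}.
\end{equation}
So the rescaled sequence is admissible in $O=\R^3\setminus Z$. We apply Proposition \ref{cc}. As $\kappa=0$, there are no atoms, and therefore
\[
\int_{B_{1/2}}\big(|H|^2+|U|^6\big)=1 .
\]

We now check the hypotheses of Lemma \ref{liouville}. Hypothesis (i) follows from \eqref{limit}, and (iii) from \eqref{growth}. For (ii), note that $\int H_n\cdot\nabla\psi=0$ for every $\psi\in C_c^\infty(\R^3)$, since $H_n$ is a curl. Likewise, \eqref{system} gives $\int J_n\cdot\nabla\psi=0$ for every $\psi\in C_c^\infty(D)$ and large $n$. If $\psi$ is constant near each point of $Z$, then $\nabla\psi$ has compact support in $O$, and both identities pass to the limit. Lemma \ref{liouville} gives $H=U=0$, a contradiction.
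\end{proof}

\subsection{Safe regions}
Apply Lemma \ref{domains} with $x_n=x_n^1$ and $r_n=\delta_n^{1/2}$, and let $y_n$ be the resulting points. Along a subsequence, each $|x_n^j-y_n|\,\delta_n^{-1/2}$ is bounded or tends to infinity, and it is bounded for $j=1$. Hence there is $L>0$ such that, with $R_n:=L\delta_n^{1/2}$ and for large $n$,
\begin{equation}\label{safe}
x_n^1\in B_{R_n/2}(y_n),\qquad Z_n\cap B_{5R_n}(y_n)\subset B_{R_n/2}(y_n).
\end{equation}
The safe region is the shell $\An:=B_{2R_n}(y_n)\setminus\ov{B_{R_n}(y_n)}$.

\begin{lemma}\label{safeest}
For every $\alpha\in(1,3)$,
\[
\int_{\An}e_n\le C\delta_n^{\alpha/2},\qquad\int_{B_{2R_n}(y_n)}\rho_n\,e_n\le C\delta_n .
\]
\end{lemma}
\begin{proof}
For large $n$, \eqref{safe} gives $\delta_n\le\rho_n\le4R_n$ in $B_{2R_n}(y_n)$ and $\rho_n\ge R_n/2$ in $\An$. The first bound is Proposition \ref{neck} with $t=R_n/2$. For the second, sum over the values $t=8^i\delta_n\le4R_n$, $i\ge0$. As $\alpha>1$,
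\[
\int_{B_{2R_n}(y_n)}\rho_n\,e_n\le C\sum_t\big(\delta_n^\alpha t^{1-\alpha}+t^{1+\alpha}\big)\le C\big(\delta_n+R_n^{1+\alpha}\big)\le C\delta_n .\qedhere
\]
\end{proof}

\subsection{Proof of the compactness result}
\begin{proof}[Proof of Theorem \ref{thmA}]
We first exclude alternative (II) of Proposition \ref{bubbles}. Assume that it holds, and let $\alpha\in(1,3)$. Fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ near $\ov{B_1}$. Put $\zeta_n(x)=\zeta((x-y_n)/R_n)$ and
\[
N_n:=\int\zeta_n\big(|b_n|^2-f_{p_n}(u_n)\cdot u_n\big).
\]
Let $T_n$ be the stress tensor of $u_n$. For large $n$, $\zeta_n=1$ on $B_{L_0\delta_n}(x_n^1)$. By \eqref{trace} and \eqref{lower},
\begin{equation}\label{master}
c\,\delta_n^{3-q/2}\le\Big|\int\zeta_n\tr T_n\Big|+|N_n| .
\end{equation}
We estimate the right-hand side in the two cases of Lemma \ref{domains}.

\step{Case-1:} Suppose that (a) holds, which is always so for a polyhedron. The flow of $Y=\zeta_n(x)(x-y_n)$ moves points along rays from $y_n$ inside $B_{2R_n}(y_n)$, so it preserves $\Om$. Proposition \ref{poh} and Lemma \ref{safeest} give
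\[
\Big|\int\zeta_n\tr T_n\Big|\le C\int_{\An}e_n\le C\delta_n^{\alpha/2}.
\]
To estimate $N_n$, rescale with parameters $(y_n,R_n,\delta_n^{\alpha/2})$. On the shell $A=B_2\setminus\ov{B_1}$ we have $\int_A\hat e_n\le C$. The set $G=A\setminus\ov K$ is empty or a Lipschitz domain. It is connected, being a union of half-shells which all contain $A\cap(-K)$. By Lemma \ref{potentials}(i), $U_n=\kappa_na_n+\nabla\phi_n$ in $A$, where $a_n$ and $\phi_n$ vanish in $G$ and
\[
\|a_n\|_{L^2(A)}+\|\phi_n\|_{L^\infty(A)}\le C .
\]
The field $w=\zeta U_n+\phi_n\nabla\zeta$ belongs to $X_{p_n}(D_n)$, and $\curl w=\kappa_n(\zeta H_n+\nabla\zeta\times a_n)$. Inserting it in \eqref{system} and dividing by $\kappa_n$, we find
\[
\delta_n^{-\alpha/2}N_n=\int\zeta\big(|H_n|^2-J_n\cdot U_n\big)=\int_A\big(\phi_nJ_n\cdot\nabla\zeta-H_n\cdot(\nabla\zeta\times a_n)\big)=O(1).
\]
Now \eqref{master} gives $3-q/2\ge\alpha/2$. Letting $\alpha\to3$ we obtain $q\le3$, contrary to \eqref{Aq}.

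\step{Case-2:} Suppose that (b) holds, so that $\Om$ is smooth and $q>4$. Let $W_n$ be the field given by Lemma \ref{field} for the point $y_n$ and the set $Z_n\cap B_{R_n/2}(y_n)$. By \eqref{safe}, this set contains the nearest point of $Z_n$ to any $x\in B_{2R_n}(y_n)$. Therefore
\[
|W_n|\le CR_n,\qquad|\sym DW_n-\Id|\le C\rho_n\qquad\text{in }B_{2R_n}(y_n).
\]
The field $Y=\zeta_nW_n$ is tangent to $\pa\Om$, so its flow preserves $\Om$. Since $T_n$ is symmetric, Proposition \ref{poh} and Lemma \ref{safeest} give
\[
\Big|\int\zeta_n\tr T_n\Big|\le C\int_{B_{2R_n}(y_n)}\rho_n\,e_n+C\int_{\An}e_n\le C\big(\delta_n+\delta_n^{\alpha/2}\big).
\]
Next test the equation with $\zeta_nu_n$. As $|b_n||u_n|\le1+e_n$,
\[
|N_n|=\Big|\int b_n\cdot(\nabla\zeta_n\times u_n)\Big|\le\frac C{R_n}\int_{\An}(1+e_n)\le C\delta_n^{(\alpha-1)/2}.
\]
Now \eqref{master} gives $3-q/2\ge(\alpha-1)/2$. Letting $\alpha\to3$ we obtain $q\le4$, again a contradiction.

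\smallskip
Hence alternative (I) holds. Apply Proposition \ref{cc} to $u_n$ itself. The limit $u$ belongs to $X_6$, and it is a weak solution of \eqref{P6} by \eqref{limit} and density. Since $\tau=0$, we have $b_n\to\curl u$ in $L^2$ and $\int f_{p_n}(u_n)\cdot u_n\to\int f_6(u)\cdot u$. For $v\in L^\infty(\Om;\R^3)$, \eqref{mono} then gives
\[
\limsup_n\|u_n-v\|_{p_n}^{p_n}\le16\int\big(f_6(u)-f_6(v)\big)\cdot(u-v).
\]
Letting $v\to u$ in $L^6$, we conclude that $\|u_n-u\|_{p_n}\to0$.
\end{proof}

\section{Infinitely many solutions}\label{sec4}
In this section $p\in[p_0,6)$, and the constants do not depend on $p$ or $k$. We remove the kernel of the curl by minimizing over it, as in \cite{MS}. For $v\in L^p(\Om;\R^3)$, let $m_p(v)$ be the unique minimizer of $\int F_p$ on $v+\NN_p$. It satisfies $\int f_p(m_p(v))\cdot h=0$ for all $h\in\NN_p$. Put
\[
\FF_p(v):=\int F_p(m_p(v)),\qquad\JJ_p(v):=\frac12\|v\|^2-\FF_p(v)\quad(v\in V).
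\]

\begin{lemma}\label{reduced}
The functional $\JJ_p$ is even, of class $C^1$ on $V$, and satisfies the Palais-Smale condition. If $v$ is a critical point, then $u=m_p(v)$ is a weak solution of \eqref{Pp}, with $I_p(u)=\JJ_p(v)$ and $\|\curl u\|_2^2\le C(1+\JJ_p(v))$.
\end{lemma}
\begin{proof}
The map $m_p$ is odd. It is bounded on bounded subsets of $L^p$, because $\FF_p(v)\le\int F_p(v)$. Let $u=m_p(v)$ and $u'=m_p(v')$. By \eqref{mono} and convexity,
\[
2^{-4}\|u-u'\|_p^p\le\int\big(f_p(u)-f_p(u')\big)\cdot(v-v'),\qquad
\FF_p(v')\ge\FF_p(v)+\int f_p(u)\cdot(v'-v).
\]
The first inequality shows that $m_p$ is continuous. The second, used also with $v$ and $v'$ exchanged, shows that $\FF_p\in C^1(L^p)$ with derivative $f_p(m_p(v))$. Since $X_p=V\oplus\NN_p$, critical points of $\JJ_p$ give weak solutions with the same energy. Moreover, for $v\in V$,
\[
\JJ_p(v)-\frac12\JJ_p'(v)v\ge\Big(\frac12-\frac1p\Big)\|u\|_p^p,\qquad
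\frac12\|v\|^2\le\JJ_p(v)+C\big(1+\|u\|_p^p\big).
\]
These inequalities give the stated bound and show that Palais-Smale sequences are bounded. Such sequences have convergent subsequences because $V$ embeds compactly in $L^p$.
\end{proof}

\begin{lemma}\label{upper}
For every $k\ge1$ there is a $k$-dimensional subspace $E_k\subset V$ on which
\[
\JJ_p(v)\le\frac12\|v\|^2-c\,k^{-p/3}\|v\|^p\le C\,k^{\frac{2p}{3(p-2)}} .
\]
\end{lemma}
\begin{proof}
Choose $k$ disjoint balls of radius $ck^{-1/3}$ in $\Om$. In each of them place a rescaled copy of a fixed field $\curl\psi\not\equiv0$, with $\psi\in C_c^\infty(B_1;\R^3)$. These fields belong to $V$, and on their span $E_k$ we have $\|v\|\le Ck^{1/3}\|v\|_2$. By orthogonality, $\|m_p(v)\|_2\ge\|v\|_2$. H\"older's inequality then gives $\FF_p(v)\ge c\|v\|_2^p$, which proves the first inequality. The second follows by maximizing in $\|v\|$.
\end{proof}

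For the lower bound we use a nonlinear form of the decay of the Bernstein numbers of the critical Sobolev embedding; see \cite{LM} for the linear statement. The combination of wavelet thresholding with Borsuk's theorem is known from the theory of nonlinear widths \cite{DKLT}.

\begin{lemma}\label{theta}
For every $k\ge2$ there is an odd continuous map $\Theta_k:V\to\R^{k-1}$ such that
\[
\Theta_k(v)=0\quad\Longrightarrow\quad\|v\|_6^6\le Ck^{-2}\|v\|^6 .
\]
\end{lemma}
\begin{proof}
Apply to $v$ a fixed bounded linear extension operator $H^1(\Om)\to H^1(\R^3)$. Let $\ell_j(v)$, $j\ge1$, list the Meyer wavelet coefficients of the components of the extension, normalized in $\dot H^1$. Their $\ell^2$ and $\ell^\infty$ norms are equivalent to the norms of the extension in $\dot H^1$ and $\dot B^{-1/2}_{\infty,\infty}$, respectively \cite[Chapter 6]{Mey}. By \eqref{gaffney} and the refined Sobolev inequality $\|w\|_6^3\le C\|\nabla w\|_2\|w\|_{\dot B^{-1/2}_{\infty,\infty}}^2$ of \cite{GMO},
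\begin{equation}\label{wavelet}
\sum_j\ell_j(v)^2\le C\|v\|^2,\qquad\|v\|_6^6\le C\|v\|^2\sup_j|\ell_j(v)|^4 .
\end{equation}
Let $s(v)$ be the $k$-th largest of the numbers $|\ell_j(v)|$, so that $k\,s(v)^2\le C\|v\|^2$. Put
\[
\theta_j(v)=\sgn(\ell_j(v))\big(|\ell_j(v)|-s(v)\big)_+,\qquad
\Theta_k(v)=\sum_j\theta_j(v)\,\big(1,j^{-1},\dots,j^{-(k-2)}\big).
\]
The functions $\theta_j$ are odd and uniformly Lipschitz, and at most $k-1$ of them are nonzero at any $v$. Hence $\Theta_k$ is odd and continuous. Any $k-1$ of the Vandermonde vectors in the sum are linearly independent. So $\Theta_k(v)=0$ implies that all $\theta_j(v)$ vanish, that is, $\sup_j|\ell_j(v)|\le s(v)$. Now use \eqref{wavelet}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We have $\FF_p(v)\le\int F_p(v)\le C(1+\|v\|_6^6)$. By Lemma \ref{theta}, there is a small $\beta>0$ such that
\begin{equation}\label{link}
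\JJ_p(v)\ge\frac{\beta k}2-C(1+\beta^3k)\ge\frac{\beta k}4
\qquad\text{if }\Theta_k(v)=0,\ \|v\|^2=\beta k,
\end{equation}
for all $k\ge k_0$, with $k_0$ independent of $p$. Fix such a $k$. By Lemma \ref{upper}, there is a closed ball $\mathcal B\subset E_k$, centred at $0$ and of radius larger than $\sqrt{\beta k}$, with $\JJ_p\le0$ on $\pa\mathcal B$. Let $\mathcal G$ be the set of odd continuous maps $\gamma:\mathcal B\to V$ that equal the identity on $\pa\mathcal B$, and put
\[
c_k(p):=\inf_{\gamma\in\mathcal G}\max_{\mathcal B}\JJ_p\circ\gamma .
\]
For $\gamma\in\mathcal G$, the set $\{x\in\mathcal B:\|\gamma(x)\|^2<\beta k\}$ is a bounded symmetric open neighbourhood of $0$ in $E_k$. By the Borsuk-Ulam theorem, $\Theta_k\circ\gamma$ has a zero on its boundary, where $\|\gamma\|^2=\beta k$. So \eqref{link} and Lemma \ref{upper} give
\begin{equation}\label{levels}
\frac{\beta k}4\le c_k(p)\le C\,k^{\frac{2p}{3(p-2)}} .
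\end{equation}
Since $c_k(p)>0$, the odd deformation lemma \cite[Theorem A.4]{Ra} and Lemma \ref{reduced} show that $c_k(p)$ is a critical value of $\JJ_p$.

Let $p_n\uparrow6$. We obtain weak solutions $u_{k,n}$ of $(\mathcal P_{p_n})$ with $I_{p_n}(u_{k,n})=c_k(p_n)$. By Lemma \ref{reduced} and \eqref{levels}, $\|\curl u_{k,n}\|_2$ is bounded in $n$. By Theorem \ref{thmA}, a subsequence converges to a weak solution $u_k$ of \eqref{P6}, and the convergence stated there implies $I_{p_n}(u_{k,n})\to I_6(u_k)$. The exponent in \eqref{levels} tends to $1$. Hence $\beta k/4\le I_6(u_k)\le Ck$.
\end{proof}

\appendix
\section{A Liouville theorem and tangential vector fields}\label{app}
The two lemmas of this appendix do not depend on the results above.

\begin{lemma}\label{liouville}
Let $D$ be a cone, let $Z\subset\ov D$ be finite, and let $0<\alpha<3$. Let $H\in L^2_\loc(\R^3\setminus Z)$ and $U\in L^6_\loc(\R^3\setminus Z)$ be vector fields that vanish outside $D$. Assume the following.
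\begin{enumerate}[\rm(i)]
\item $\curl H=0$ in $D\setminus Z$ and $\curl U=0$ in $\R^3\setminus Z$.
\item For every $\psi\in C_c^\infty(\R^3)$ that is constant near each point of $Z$, $\int H\cdot\nabla\psi=0$. If in addition $\psi\in C_c^\infty(D)$, then $\int|U|^4U\cdot\nabla\psi=0$.
\item For all $z\in Z$, all small $r$ and all large $R$,
\[
\int_{B_{2r}(z)\setminus B_r(z)}\big(|H|^2+|U|^6\big)\le Cr^{-\alpha},\qquad
\int_{B_{2R}\setminus B_R}\big(|H|^2+|U|^6\big)\le CR^{\alpha}.
\]
\end{enumerate}
Then $H=U=0$.
\end{lemma}
\begin{proof}
We shall use twice the following fact. A test function $\psi$ is the limit in $W^{1,6}$ of test functions that are constant near each point of $Z$. To see this, subtract $\chi((x-z)/r)(\psi(x)-\psi(z))$ for each $z\in Z$, where $\chi$ is a cut-off function equal to $1$ near $0$, and let $r\to0$.

\step{Step-1:} We show that $H\in L^2_\loc(\R^3)$. The set $D\setminus Z$ is simply connected, so $H=\nabla h$ there. Let $z\in Z$. Near $z$, $D$ coincides with $z+K$ for a cone $K$ with vertex $0$. Let $Y_j$, $j\ge0$, be an orthonormal basis of Neumann eigenfunctions on $K\cap\mathbb S^2$, with eigenvalues $\gamma_j(\gamma_j+1)$, where $0=\gamma_0<\gamma_1\le\cdots$. The first nonzero Neumann eigenvalue of a convex subdomain of a hemisphere of $\mathbb S^2$ is at least $2$ \cite{Maz}, and for $\mathbb S^2$ it equals $2$. Thus $\gamma_j\ge1$ for $j\ge1$.

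In polar coordinates around $z$, write $h=\sum_jh_j(r)Y_j$. By density, (ii) may be tested with $\eta(r)Y_j$, where $\eta$ has compact support in a small interval $(0,r_1)$. This gives $(r^2h_j')'=\gamma_j(\gamma_j+1)h_j$, so
\[
h_j(r)=c_j^+r^{\gamma_j}+c_j^-r^{-1-\gamma_j}.
\]
Testing (ii) with a radial cut-off function equal to $1$ near $z$ gives $c_0^-=0$. Next,
\[
\int_{B_{2r}(z)\setminus B_r(z)}|H|^2=\sum_j\int_r^{2r}\big(s^2h_j'(s)^2+\gamma_j(\gamma_j+1)h_j(s)^2\big)\,ds .
\]
If $c_j^-\neq0$ for some $j\ge1$, this is at least $cr^{-1-2\gamma_j}\ge cr^{-3}$ for small $r$, which contradicts (iii). So all $c_j^-$ vanish, and for small $r$
\begin{equation}\label{parseval}
\int_{B_r(z)}|H|^2=\sum_{j\ge1}\gamma_j(c_j^+)^2r^{2\gamma_j+1}\le\int_{B_{2r}(z)\setminus B_r(z)}|H|^2<\infty .
\end{equation}

\step{Step-2:} It follows that $\int H\cdot\nabla\psi=0$ for all $\psi\in C_c^\infty(\R^3)$. We repeat the expansion around a vertex of $D$, or around any point if $D=\R^3$. The singular terms are absent because $H\in L^2_\loc$, and the equality in \eqref{parseval} holds for all $r>0$. By (iii), its left-hand side is $O(r^\alpha)$ as $r\to\infty$. Since $2\gamma_j+1\ge3>\alpha$ for $j\ge1$, we get $H=0$.

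\step{Step-3:} By (i), $U=\nabla\phi$ with $\phi\in W^{1,6}_\loc(\R^3\setminus Z)$. If $D\neq\R^3$, the set $\R^3\setminus\ov D$ is connected, and we normalize $\phi$ to vanish there. By Morrey's inequality and (iii), the oscillation of $\phi$ is at most $Cr^{(3-\alpha)/6}$ on $B_{2r}(z)\setminus B_r(z)$, and at most $CR^{(3+\alpha)/6}$ on $B_{2R}\setminus B_R$. Summing over dyadic shells, we see that $\phi$ extends continuously to $\R^3$ and that
\begin{equation}\label{sublinear}
\sup_{B_R}|\phi|=o(R)\qquad\text{as }R\to\infty .
\end{equation}

Let $S=\phi(Z)\cup\{0\}$. For $\eps>0$, let $G_\eps$ be the primitive, vanishing at $0$, of the indicator function of $\{s\in\R:\dist(s,S)>\eps\}$. Let $0\le\zeta\in C_c^\infty(\R^3)$ equal $1$ near $Z$. The function $\zeta G_\eps(\phi)$ is constant near each point of $Z$, belongs to $W^{1,6}$, and has compact support in $D$. After mollification it can be used in (ii). This gives
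\[
\int\zeta\,G_\eps'(\phi)|\nabla\phi|^6\le\int|\phi||\nabla\phi|^5|\nabla\zeta|<\infty .
\]
Since $\nabla\phi=0$ a.e.\ on $\phi^{-1}(S)$, letting $\eps\to0$ shows that $\phi\in W^{1,6}_\loc(\R^3)$. Hence the second identity in (ii) holds for all $\psi\in C_c^\infty(D)$. That is, $\phi$ is $6$-harmonic in $D$.

\step{Step-4:} If $D=\R^3$, the interior gradient bound for $6$-harmonic functions \cite{DB} gives
\[
\sup_{B_{R/2}}|\nabla\phi|^6\le CR^{-3}\int_{B_R}|\nabla\phi|^6\le CR^{\alpha-3}\longrightarrow0 .
\]
Otherwise we may assume that $D\subset\{x_3>0\}$. In this half-space the function $\omega(x)=|x+(0,0,1)|^{3/5}-1$ is $6$-harmonic. It satisfies $0\le\omega(x)\le|x|$ there, and $\omega(x)\ge2^{3/10}-1$ when $|x|=1$. As $\phi=0$ on $\pa D$, the comparison principle in $D\cap B_R$ gives
\[
|\phi(x)|\le C\,\omega(x/R)\sup_{B_R}|\phi|\le\frac{C|x|}R\sup_{B_R}|\phi| .
\]
By \eqref{sublinear}, $\phi=0$. In both cases $U=0$.
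\end{proof}

\begin{lemma}\label{field}
Let $\Om$ be a smooth bounded domain and let $k\ge1$. There are $R_0,C>0$ with the following property. Let $y\in\pa\Om$, and let $Z\subset\ov\Om\cap B_{R_0}(y)$ be nonempty with at most $k$ points. Then there is a smooth vector field $W$ on $B=B_{2R_0}(y)$, tangent to $\pa\Om$, such that
\[
|W(x)|\le C|x-y|,\qquad|\sym DW(x)-\Id|\le C\dist(x,Z)\qquad\text{for }x\in B .
\]
\end{lemma}
\begin{proof}
For small $R_0$ there is a smooth diffeomorphism $\Psi$ defined on $B$ that maps $B\cap\pa\Om$ into a plane. We may take $D\Psi$ and $(D\Psi)^{-1}$ bounded in $C^2$, uniformly in $y$. For $z\in B$ and a matrix $M$, put
\[
L_{z,M}(x)=D\Psi(x)^{-1}D\Psi(z)\,M\,D\Psi(z)^{-1}\big(\Psi(x)-\Psi(z)\big).
\]
Then $L_{z,M}(z)=0$, $DL_{z,M}(z)=M$ and $\|L_{z,M}\|_{C^2(B)}\le C|M|$. If $z\in\pa\Om$ and $M$ maps the tangent plane at $z$ into itself, then $L_{z,M}$ is tangent to $\pa\Om$.

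List without repetition, as $z_0,\dots,z_m$, first the point $y$, then a nearest boundary point for each point of $Z$, and finally the points of $Z\cap\Om$. The list contains $Z$, it lies in $B$, and $m\le2k$. We construct tangential fields $W_j$ with
\[
W_j(y)=0,\qquad\|W_j\|_{C^2(B)}\le C_j,\qquad\sym DW_j(z_i)=\Id\quad\text{for }i\le j,
\]
where $C_j$ depends only on $j$ and $\Om$. Start with $W_0=L_{y,\Id}$. Given $W_{j-1}$, put
\[
d=\min_{i<j}|z_j-z_i|,\qquad S=\Id-\sym DW_{j-1}(z_j),
\]
so that $|S|\le CC_{j-1}d$. If $z_j\in\Om$, let $M=S$. If $z_j\in\pa\Om$, let $M=S+S\nu\otimes\nu-\nu\otimes S\nu$ with $\nu=\nu(z_j)$; this matrix maps the tangent plane into itself. In both cases $\sym M=S$. Fix $\chi\in C_c^\infty(B_1)$ equal to $1$ near $0$, and define
\[
W_j(x)=W_{j-1}(x)+\chi\Big(\frac{x-z_j}d\Big)L_{z_j,M}(x).
\]
Since $L_{z_j,M}(z_j)=0$, the correction has $C^2$ norm at most $C|M|/d\le CC_{j-1}$. It vanishes near $z_0,\dots,z_{j-1}$, and $\sym DW_j(z_j)=\Id$. If $z_j\in\pa\Om$, the correction is tangential. If $z_j\in\Om$, then $d\le\dist(z_j,\pa\Om)$ by the order of the list, so the correction vanishes on $\pa\Om$. This completes the induction. The field $W=W_m$ satisfies the stated bounds by the mean value theorem.
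\end{proof}

\end{document}
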